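# Perron–Frobenius theory for super-commutants beyond compact operators and Banach lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gao proved that if a positive compact operator $K$ on a Banach lattice has an irreducible left or right super-commutant, then $K$ satisfies the Perron–Frobenius theorem and commutes with every operator that semi-commutes with it. We prove the commutation theorem for an arbitrary bounded operator, provided its irreducible super-commutant contains some non-zero compact operator. We prove this, and the full Perron–Frobenius theorem, on a class of ordered spaces that contains all Banach lattices, $C^*$-algebras and noncommutative $L^p$-spaces. In particular, de Pagter's theorem holds on these spaces. We also extend the known theorems on positive commutators to all ordered Banach spaces. Two counterexamples show that the main results fail for general normal generating cones, and fail on Banach lattices when "compact" is replaced by "strictly singular".

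## 1. Introduction

An *ordered Banach space* is a real Banach space $X\ne0$ with a closed convex cone $X_+$ such that $X_+\cap(-X_+)=\{0\}$ and $X_+-X_+$ is dense. We do not assume that the cone is normal. For vectors, functionals and operators, "$>0$" means positive and non-zero. A vector $x\geq0$ is *almost interior* if $\varphi(x)>0$ for all $\varphi>0$; in a Banach lattice this means quasi-interior. We write $r$ for the spectral radius and $r_e$ for the essential spectral radius.

Two operators *semi-commute* if their commutator is positive or negative. The *super-commutants* of $T\in L(X)$ are
$$[T\rangle=\{S\ge0: ST\ge TS\},\qquad \langle T]=\{S\ge0: ST\le TS\}.$$
Both are norm closed *semirings*: convex cones of positive operators that contain $I$ and are closed under products. A semiring $\mathcal S$ is *irreducible* if for all $x>0$ and $\varphi>0$ there is $S\in\mathcal S$ with $\varphi(Sx)>0$. On a Banach lattice this is ideal irreducibility.

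### Previous results

On Banach lattices the best known results are the following.

* A compact irreducible operator $K>0$ has $r(K)>0$ (de Pagter [dP]).
* Let $K>0$ be compact, or let $r_e(K)<r(K)$. If $[K\rangle$ or $\langle K]$ is irreducible, then $[K\rangle=\langle K]$ and $K$ satisfies the Perron–Frobenius theorem (Gao [G, Theorem 3.1, Remark 3.11]).
* The commutation and eigenvector statements also hold for an operator that *commutes* with an irreducible positive operator and with a compact operator $K>0$ [G, Proposition 3.10]. Gao and Troitsky [GT] treat irreducible semigroups.
* The commutator of two semi-commuting positive operators is quasinilpotent if one of them is compact [G, Theorem 4.5] or power compact (Drnovšek [Dr]). Kandić and Šivic [KS] showed that if one is compact, the commutator lies in the radical of the Banach algebra generated by that operator's super-commutant. If *both* are power compact, they showed that *some power* of the commutator lies in the radical of the algebra generated by the two.

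Outside lattices, Gessesse and Troitsky [GeT] found invariant subspaces for certain positive quasinilpotent operators, Zima [Z] proved spectral radius inequalities for positive commutators, and Schrader [Sc] studied positive maps on trace ideals. For cones with interior points, positivity of the spectral radius of an irreducible operator is classical. I have not found de Pagter's theorem for noncommutative $L^p$-spaces in the literature, nor Gao's theorem outside lattices.

### New results

We replace the lattice structure by the following *minorant property*.

> **(M)** For all $x\ge0$ and $\varepsilon>0$ there is a non-empty open set $U\subset X$ such that, for every $z\in X_+\cap(U+X_+)$, there is $y$ with $0\le y\le z$ and $\|x-y\|<\varepsilon$.

**Proposition 1.** *The following spaces have (M):*

1. *Banach lattices;*
2. *spaces whose cone has an interior point;*
3. *self-adjoint parts of $C^*$-algebras, unital or not;*
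4. *self-adjoint parts of the spaces $L^p(\mathcal M)$, $1\le p<\infty$, over any von Neumann algebra $\mathcal M$.*

Under (M), irreducibility means that no non-trivial closed face of $X_+$ is invariant (Lemma 2). So it has its usual meaning in all these examples.

In the first theorem, $T$ need be neither positive nor compact.

**Theorem A.** *Let $X$ be an ordered Banach space, let $T\in L(X)$, and let $\mathcal S$ be $[T\rangle$ or $\langle T]$. The following are equivalent.*

* **(a)** *$\mathcal S$ is irreducible and contains an operator $A$ with $r_e(A)<r(A)$.*
* **(b)** *There is $\lambda\in\mathbb R$ such that no $\varphi>0$ vanishes on $X_+\cap\ker(\lambda-T)$, and no $x>0$ is annihilated by all of $X^*_+\cap\ker(\lambda-T^*)$.*

*If $X$ has (M), they are also equivalent to:*

* **(c)** *$\mathcal S$ is irreducible and contains a non-zero compact operator.*

*When (b) holds, every operator that semi-commutes with $T$ commutes with $T$. Hence*
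$$[T\rangle=\langle T]=L_+(X)\cap\{T\}'.$$
*Moreover, $\lambda$ is the only eigenvalue of $T$ with a positive eigenvector, and $\lambda>0$ if $T>0$.*

This goes beyond [G] already on Banach lattices. The equalities in [G, Proposition 3.10] become inequalities, and irreducibility is required only of the whole family.

The next theorem contains every assertion of [G, Theorem 3.1].

**Theorem B.** *Let $K>0$ be an operator on an ordered Banach space $X$ such that $[K\rangle$ or $\langle K]$ is irreducible. Assume that $X$ has (M) and $K$ is power compact, or that $r_e(K)<r(K)$. Then $r(K)>0$, and every operator that semi-commutes with $K$ commutes with $K$.*

*Normalize $r(K)=1$. Let $P$ be the spectral projection for the peripheral spectrum, and let $E=PX$.*

1. *$K$ fixes an almost interior point $x_0$, and $K^*$ fixes a strictly positive functional $\varphi_0$.*
2. *The peripheral eigenvalues are simple poles, $P=\lim_jK^{n_j}$ for some $n_j\to\infty$, and $K|_E$ is an order automorphism. For $x>0$ and $\varphi>0$, the sequences $\|K^nx\|$ and $\|K^{*n}\varphi\|$ are bounded and bounded away from $0$.*
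3. *If $S\ge0$ commutes with $K$, then $S$ and $S^*$ have positive eigenvectors for a common eigenvalue.*
4. *If $X$ is a Banach lattice, then $P=\sum_{i=1}^d x_i^*\otimes x_i$, where the $x_i>0$ are disjoint, the $x_i^*>0$ are disjoint, and $x_i^*(x_j)=\delta_{ij}$. The operator $K$ permutes the $x_i$, $K^*$ permutes the $x_i^*$, and $P=\lim_nK^{mn}$ for some $m$.*
5. *If $X$ is as in Proposition 1(3) or 1(4), then $E$ is a Euclidean Jordan algebra with unit $x_0$ and cone $E\cap X_+$, and $K|_E$ is a Jordan automorphism.*

In particular, **a non-zero positive compact map on a $C^*$-algebra or on $L^p(\mathcal M)$ with no non-trivial invariant closed face has positive spectral radius.** Complete positivity is not needed.

The third theorem does not need (M).

**Theorem C.** *Let $T\ge0$ act on an ordered Banach space $X$, let $\mathcal S$ be $[T\rangle$ or $\langle T]$, and let $S\in\mathcal S$. Assume that $S$ or $T$ is compact, or that $X$ is a Banach lattice and $T$ is power compact. Then $r((ST-TS)B)=0$ for every $B$ in the closed algebra generated by $\mathcal S$. That is, $ST-TS$ lies in the radical of this algebra.*

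This removes the lattice hypothesis from the compact case in [G] and [KS]. On lattices it improves the power compact case of [KS]: one power compact factor suffices, and the commutator itself lies in the radical.

The last theorem shows the limits of Theorems A and B.

**Theorem D.**

1. *There is a closed, normal, generating cone in $\ell^2$ with positive compact operators $K,S$ such that $K$ has no non-trivial invariant closed face, $r(K)=0$, and $SK=2KS\ne0$.*
2. *There is a Banach lattice with positive operators $K,S$ such that $K$ is strictly singular and ideal irreducible, $r(K)=0$, and $SK>KS$.*

## 2. Preliminaries

By Hahn–Banach, every $x>0$ has $\varphi(x)>0$ for some $\varphi\ge0$. An operator $A>0$ therefore has $Ax>0$ for some $x\ge0$ and $A^*\varphi>0$ for some $\varphi\ge0$. Hence, for an irreducible semiring $\mathcal S$,
$$A>0,\ B>0\quad\Longrightarrow\quad A\mathcal SB\ne\{0\}.\tag{1}$$
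Also,
$$\mathcal Sz-X_+\ \text{ is dense in }X\text{ for every }z>0.\tag{2}$$
Indeed, a functional that is $\le0$ on this convex cone is positive and vanishes on $\mathcal Sz$, so it is zero.

We use two classical facts.

**(KR)** [S1, Appendix, 2.4] If $A\ge0$ and $r_e(A)<r(A)=r$, then $r$ is a pole of the resolvent, and its order $m$ is maximal among the poles of modulus $r$. The operator
$$F=\lim_{\mu\downarrow r}(\mu-r)^m(\mu-A)^{-1}$$
has finite rank and satisfies $F>0$ and $AF=FA=rF$. So $A$ and $A^*$ have positive eigenvectors for $r$. By the Neumann series, $F$ lies in every closed semiring containing $A$.

**(PF)** [BP, Chapter 1] Let $G\ge0$ act on a finite-dimensional ordered space. Then $G$ and $G^*$ have positive eigenvectors for $r(G)$. If $G$ maps all $x>0$ into the interior of the cone, then $r(G)>0$ is a simple eigenvalue, the eigenvector is interior, and the eigenfunctional is strictly positive.

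For $L^p(\mathcal M)$, in Haagerup's sense, see [PX]. We use the trace, Hölder's inequality, operator monotonicity of the square root, and the standard Douglas factorization: if $0\le x\le h$ in $\mathcal M$ or in $L^p(\mathcal M)$, then $x^{1/2}=ah^{1/2}$ for a contraction $a\in\mathcal M$.

**Proof of Proposition 1.** In case (2), take $U=x+\operatorname{int}X_+$ and $y=x$.

In the other cases let $U$ be the open ball about $x$ of small radius $\eta$. If $z\ge0$ and $z\ge u\in U$, then
$$x\le z+e,\qquad e=|x-u|,\qquad \|e\|<\eta .$$
In a lattice take $y=x\wedge z$. Then $0\le x-y\le e$.

In a $C^*$-algebra we have $x\le z+\eta$ in the unitization. Put $c=z^{1/2}(z+\eta)^{-1/2}$, $b=x^{1/2}c$ and $y=b^*b$. Then $0\le y\le c(z+\eta)c=z$, and
$$\|x^{1/2}-b\|^2=\|(1-c)x(1-c)\|\le\|(z+\eta)^{1/2}-z^{1/2}\|^2\le\eta .$$

In $L^p(\mathcal M)$ write $x^{1/2}=a(z+e)^{1/2}$ with $\|a\|\le1$. Put $b=az^{1/2}$ and $y=b^*b\le z$. Then $x^{1/2}-b=ad$, where $d=(z+e)^{1/2}-z^{1/2}\ge0$. As in the Powers–Størmer inequality, the identity $e=d^2+dz^{1/2}+z^{1/2}d$ gives
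$$\|d\|_{2p}^{2p}\le\operatorname{tr}(d^{2p})+2\operatorname{tr}(d^{2p-1}z^{1/2})=\operatorname{tr}(d^{2p-2}e)\le\|d\|_{2p}^{2p-2}\|e\|_p .$$
Hence $\|x^{1/2}-b\|_{2p}^2\le\eta$.

In the last two cases we obtain $\|x-y\|\le2(\eta\|x\|)^{1/2}+\eta$, which is less than $\varepsilon$ for small $\eta$. ∎

A *face* is a convex subcone $\mathcal F\subset X_+$ such that $0\le y\le x\in\mathcal F$ implies $y\in\mathcal F$.

**Lemma 2.** *A semiring $\mathcal S$ with no invariant closed faces other than $\{0\}$ and $X_+$ is irreducible. The converse holds under (M).*

*Proof.* For $\varphi>0$, the set $\{y\ge0:\varphi(\mathcal Sy)=\{0\}\}$ is an invariant closed face different from $X_+$. This proves the first claim.

Conversely, let $\mathcal S$ be irreducible and let an invariant closed face $\mathcal F$ contain $z>0$. Given $x\geq0$ and $\varepsilon>0$, take $U$ from (M). By (2), $Sz\in U+X_+$ for some $S\in\mathcal S$. So $[0,Sz]\subset\mathcal F$ contains a point within $\varepsilon$ of $x$. Thus $\mathcal F=X_+$. ∎

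The next argument adapts Hilden's iteration [Mi], on which de Pagter's proof is also based.

**Lemma 3.** *Let $X$ have (M), let $\mathcal S$ be an irreducible semiring, and let $K>0$ be compact. Then $r(SK)>0$ for some $S\in\mathcal S$.*

*Proof.* Choose $x\ge0$ and $\varphi\ge0$ with $\varphi(Kx)=2$. Choose $\varepsilon>0$ so that $\varphi(Ky)\ge1$ on $B=\{y\ge0:\|y-x\|<\varepsilon\}$, and take $U$ from (M). The set $Q=\overline{KB}$ is a compact subset of $X_+\setminus\{0\}$.

By (2), the open sets $S^{-1}(U+X_+)$, $S\in\mathcal S$, cover $Q$. Summing the operators of a finite subcover gives one $S\in\mathcal S$ with $SQ\subset U+X_+$. By (M), for each $y\in B$ there is $y'\in B$ with $y'\le SKy$.

By induction, $(SK)^nx$ dominates an element of $B$ for every $n$. Hence $\varphi(K(SK)^nx)\ge1$ for all $n$, and $r(SK)\ge1$. ∎

## 3. Proof of Theorem A

Put $\delta(B)=BT-TB$ if $\mathcal S=[T\rangle$, and $\delta(B)=TB-BT$ otherwise. Then $\delta$ is a derivation and $\mathcal S=\{S\ge0:\delta(S)\ge0\}$.

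**(a) implies (b).** By (KR), $\mathcal S$ contains a finite-rank operator $F>0$. Let $Y=FX$ and $Y_+=Y\cap X_+$. This cone contains $FX_+$, so it spans $Y$ and has interior points in $Y$.

*Step 1: a strongly positive compression.* Let $0\ne z\in Y_+$. The convex cone $F\mathcal Sz$ meets $\operatorname{int}Y_+$. Otherwise separation gives $0\ne\psi\in Y^*$ that is positive on $Y_+$ and vanishes on $F\mathcal Sz$. Then $\psi\circ F>0$ vanishes on $\mathcal Sz$, contradicting irreducibility.

The unit vectors of $Y_+$ form a compact set. Summing finitely many operators, we find $S_0\in\mathcal S$ such that $FS_0$ maps $Y_+\setminus\{0\}$ into $\operatorname{int}Y_+$. The same then holds for $G=FS$ whenever $S\in S_0+\mathcal S$.

Apply (PF) to $G|_Y$. We get a simple eigenvalue $\rho>0$, an eigenvector $v\in\operatorname{int}Y_+$, and a strictly positive eigenfunctional $\psi\in Y^*$. The functional $\varphi=\rho^{-1}\psi\circ G\in X_+^*$ extends $\psi$. Since $GX\subset Y$,
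$$\ker(\rho-G)=\mathbb Rv,\qquad\ker(\rho-G^*)=\mathbb R\varphi.\tag{3}$$

*Step 2: $\delta$ vanishes on $\mathcal S$.* By (3),
$$0=\varphi(\delta(G)v)=\varphi(\delta(F)Sv)+\psi(F\delta(S)v).$$
Both terms are non-negative and $\psi$ is strictly positive, so $F\delta(S)v=0$. Since $v$ is an order unit of $Y$, the positive operator $F\delta(S)$ vanishes on $Y$. Thus $F\delta(S)F=0$ for all $S\in S_0+\mathcal S$. By linearity this holds for all $S\in\mathcal S$.

For $S_1,S,S_2\in\mathcal S$, the Leibniz rule gives $0\le S_1\delta(S)S_2\le\delta(S_1SS_2)$. Hence $FS_1\delta(S)S_2F=0$. Applying (1) twice gives $\delta(S)=0$.

*Step 3: eigenvectors.* Take $G=FS_0$. It commutes with $T$, so by (3), $v$ and $\varphi$ are eigenvectors of $T$ and $T^*$. They have the same eigenvalue $\lambda$ because $\varphi(v)>0$. By Step 2,
$$\mathcal Sv\subset X_+\cap\ker(\lambda-T),\qquad\{S^*\varphi:S\in\mathcal S\}\subset X_+^*\cap\ker(\lambda-T^*).$$
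Irreducibility now gives (b).

**(b) implies (a) and (c).** Put $V=X_+\cap\ker(\lambda-T)$ and $V'=X_+^*\cap\ker(\lambda-T^*)$. For $v\in V$ and $\varphi\in V'$, the operator $\varphi\otimes v$ commutes with $T$, so it lies in $\mathcal S$. Given $x>0$ and $\psi>0$, we can choose $\varphi$ and $v$ with $\varphi(x)\psi(v)>0$. So $\mathcal S$ is irreducible. We can also arrange $\varphi(v)>0$, and then $r(\varphi\otimes v)>0=r_e(\varphi\otimes v)$.

**(c) implies (a) under (M).** Lemma 3 produces a compact operator in $\mathcal S$ with positive spectral radius.

**Consequences of (b).** Suppose $C=\pm(BT-TB)\ge0$. Then $\varphi(Cv)=0$ for all $v\in V$ and $\varphi\in V'$. By (b), $C$ vanishes on $V$. For each $\psi\ge0$, the positive functional $C^*\psi$ then vanishes on $V$, so it is zero. Hence $C=0$.

If $Tx=\mu x$ with $x>0$, apply some $\varphi\in V'$ with $\varphi(x)>0$ to get $\mu=\lambda$. If $T>0$, choose $\psi\ge0$ with $T^*\psi>0$, and then $v\in V$ with $0<\psi(Tv)=\lambda\psi(v)$. So $\lambda>0$. ∎

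The compact operator and the irreducibility must come from the same super-commutant. Let $L,R$ be the left and right shifts on $\ell^2(\mathbb N)$. Then $\langle L]$ contains the irreducible operator $L+R$, and $[L\rangle$ contains the rank-one projection $LR-RL$. But $L+R$ does not commute with $L$.

## 4. Proof of Theorem B

Let $\mathcal S$ be the irreducible super-commutant. It contains all powers of $K$.

The operator $K$ is not nilpotent. Otherwise its last non-zero power $N$ has $N^2=0$. For $S\in\mathcal S$ we then get $0\le NSN\le SN^2=0$ or $0\le NSN\le N^2S=0$, contradicting (1).

So Theorem A applies under either hypothesis. It gives the commutation statement and an eigenvalue $\lambda>0$. Thus $r_e(K)<r(K)$ in both cases. By (KR) and the uniqueness of $\lambda$, we have $\lambda=r(K)$. From now on $r(K)=1$.

**(1)** The positive fixed vectors of $K$ span a finite-dimensional space. Choose finitely many that span it, and let $x_0$ be their sum. A positive functional vanishing at $x_0$ vanishes on all positive fixed vectors, so it is zero by (b). The functional $\varphi_0$ is obtained in the same way.

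**(2)** Take $F$ and $m$ from (KR). If $m\ge2$, then $\varphi_0\circ F=\lim_{\mu\downarrow1}(\mu-1)^{m-1}\varphi_0=0$. This is impossible, since $F>0$ and $\varphi_0$ is strictly positive. Hence all peripheral poles are simple.

Since $K^n(I-P)\to0$, the operator $K$ is power bounded. Choose $n_j\to\infty$ with $\omega^{n_j}\to1$ for each of the finitely many peripheral eigenvalues $\omega$. Then $K^{n_j}\to P$. So $P\ge0$ and $(K|_E)^{-1}=\lim_jK^{n_j-1}|_E\ge0$. The lower bounds follow from $\varphi_0(K^nx)=\varphi_0(x)$ and $(K^{*n}\varphi)(x_0)=\varphi(x_0)$.

The cone $E_+=E\cap X_+=PX_+$ spans $E$. Every $\psi>0$ on $E$ has $\psi(x_0)=(\psi\circ P)(x_0)>0$. As $\dim E<\infty$, it follows that $x_0$ is an order unit of $E$.

**(3)** The operator $S$ commutes with $P$. Apply (PF) to $S|_E$, and compose the eigenfunctional with $P$.

**(4)** For $x\in E$ we have $|x|\le P|x|$ and $\varphi_0(P|x|-|x|)=0$. Hence $|x|\in E$, and $E$ is a finite-dimensional sublattice. It is spanned by disjoint atoms $x_i$ of $E$, which we scale so that $\sum x_i=x_0$. An order automorphism of $E$ fixing $x_0$ permutes them. In particular $K^m|_E=I$ for some $m$, so $K^{mn}\to P$.

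Define $x_i^*$ by $Px=\sum x_i^*(x)x_i$. These functionals are positive, and $K^*$ permutes them because $PK=KP$. For $i\ne j$,
$$(x_i^*\wedge x_j^*)(x_0)\le x_i^*(x_0-x_i)+x_j^*(x_i)=0,$$
so $x_i^*\wedge x_j^*=0$.

**(5)** For a $C^*$-algebra, let $\mathcal M$ be its bidual, and replace $X,P$ by $\mathcal M_{sa},P^{**}$. The range of the projection is still $E$.

In both cases let $s\in\mathcal M$ be the support of $x_0$. By Douglas factorization, $\Phi(a)=x_0^{1/2}ax_0^{1/2}$ is an order isomorphism of $(s\mathcal Ms)_{sa}$ onto $\bigcup_n[-nx_0,nx_0]$. This space contains $E$. So $\Phi^{-1}P\Phi$ is a unital positive projection on $(s\mathcal Ms)_{sa}$ with range $\Phi^{-1}E$.

By Effros and Størmer [ES, Theorem 1.4], the range of such a projection is a JC-algebra under the projected Jordan product, with the inherited norm, unit and order. Here it is finite-dimensional, hence Euclidean. A unital order automorphism of it is a surjective unital isometry, hence a Jordan automorphism [WY]. ∎

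The periodicity in (4) cannot hold in (5). Conjugation by any unitary $n\times n$ matrix commutes with the irreducible map $x\mapsto\operatorname{tr}(x)1$.

## 5. Proof of Theorem C

The lattice proofs use chains of closed ideals. We use the following lemma instead.

Let $\mathcal R$ be a semiring on $X$. An *ordered subquotient* is a space $Z=Y/N$, where $N\subset Y$ are closed $\mathcal R$-invariant subspaces, together with a cone that makes $Z$ an ordered Banach space on which all induced operators $R_Z$, $R\in\mathcal R$, are positive. A vector $z\in Z$ is *cyclic* if $\mathcal Rz$ has dense span.

**Lemma 4.** *Let $A\in\mathcal R$ be power compact with $r=r(A)>0$. There is an ordered subquotient $Z$ with $r(A_Z)=r$ in which every $z>0$ is cyclic.*

*Proof.* Among the ordered subquotients with $r(A_Z)=r$, choose one for which the algebraic multiplicity of the eigenvalue $r$ is least. This multiplicity is finite and positive by (KR).

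Passing to a further subquotient increases neither the spectral radius nor the multiplicity. For the latter, note that by Runge's theorem the Riesz projection at $r$ is a limit of polynomials in the operator, so it induces the Riesz projection on each subquotient.

Take an eigenvector $v>0$ of $A_Z$ for $r$. Replace $Z$ by $\overline{\operatorname{span}}\,\mathcal Rv$, with the induced cone. Now $v$ is cyclic.

Next take an eigenfunctional $\varphi>0$ for $r$ on this space. Replace $Z$ by its quotient modulo $\{z:\varphi(Rz)=0\text{ for all }R\in\mathcal R\}$, with the cone
$$\{[z]:\varphi(Rz)\ge0\text{ for all }R\in\mathcal R\}.$$
This cone is closed, pointed and invariant, and it contains the image of the old cone. The functional $\varphi$ descends to a non-zero eigenfunctional, and $v$ remains a cyclic eigenvector. The multiplicity is still minimal.

Let $z>0$ in $Z$ and put $Z'=\overline{\operatorname{span}}\,\mathcal Rz$. By construction $\varphi|_{Z'}\ne0$, so $r(A_{Z'})=r$. By minimality, $Z'$ contains the whole generalized eigenspace of $A_Z$ at $r$. So $v\in Z'$, and $Z'=Z$. ∎

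**Proof of Theorem C.** Let $\delta$ be as in Section 3. Put $C=\delta(S)$ and $D=ST+TS$. Both $D$ and $D-C$ lie in $\mathcal S$.

There is $N$ such that $(CB)^N$ and $(DB)^N$ are compact for all $B\in\mathcal S$. If $S$ or $T$ is compact, take $N=1$. In the lattice case, suppose $T^n$ is compact and $\mathcal S=[T\rangle$. Then
$$0\le CB\le DB\le2SBT,\qquad(SBT)^n\le(SB)^nT^n.$$
For $\langle T]$, use $DB\le2TSB$ and $(TSB)^n\le T^n(SB)^n$ instead. On a Banach lattice, a positive operator dominated by a compact operator has compact cube [AB]. So $N=3n$ works.

We claim that $r(CB)=0$ for all $B\in\mathcal S$. Suppose $r=r(CB)>0$. Let $\mathcal R$ be the semiring of all positive operators in the algebra $\mathcal S-\mathcal S$. It contains $\mathcal S$ and $\delta(\mathcal S)$. Apply Lemma 4 with $A=CB$.

Since $\mathcal R$ and $\mathcal S$ have the same span, the induced semiring $\mathcal S_Z$ is irreducible. Since $\delta(\mathcal S)\subset\mathcal R$, it lies in the corresponding super-commutant of $T_Z$.

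Choose $z>0$ with $(CB)_Zz=rz$. Then $(DB)_Z^kz\ge r^kz$ for all $k$. Applying a positive functional that does not vanish at $z$ gives $r((DB)_Z)\ge r$. Also $r_e((DB)_Z)=0$. So $T_Z$ satisfies condition (a) of Theorem A, and hence $C_Z=0$. This contradicts $r((CB)_Z)>0$ and proves the claim.

Let $B_1,B_2\in\mathcal S$. By Vesentini's theorem [Au, §3.4], the function $\mu\mapsto\log r(C(B_1+\mu B_2))$ is subharmonic on $\mathbb C$. It equals $-\infty$ on the non-polar set $[0,\infty)$, hence everywhere. So $r(CB)=0$ for all $B\in\mathcal S-\mathcal S$.

The polynomial $\mu\mapsto(C(B_1+\mu B_2))^N$ has compact values on $[0,\infty)$, hence everywhere. So $CB$ is power compact for every $B$ in the closure of $\mathcal S-\mathcal S$. By Newburgh's theorem [Au, §3.4], the spectral radius is continuous at every operator with countable spectrum. Hence $r(CB)=0$ on this closure. ∎

## 6. Proof of Theorem D(1)

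We work in $H=\ell^2(\mathbb Z)$ and write $\preceq$ for the coordinatewise order. Put $w_i=4^{-i}$ for $i\ge0$ and $w_i=4^{-|i|^3}$ for $i<0$. Define
$$Ke_i=w_ie_{i+1},\qquad Se_i=2^iw_ie_{i+1}.$$
The weights tend to $0$ as $|i|\to\infty$, so $K$ and $S$ are compact and quasinilpotent. Also $SK=2KS\ne0$. It remains to construct the cone.

**Step 1: vectors whose normalized orbits escape to infinity.** A word $W$ in $K,S$ of length $|W|=n\ge0$ acts by $We_i=\beta_W(i)e_{i+n}$, with $\beta_W(i)>0$. Put
$$M_j(k,i)=\sum_{|W|=j-i}\frac{\beta_W(i)}{\beta_W(|k|)},\qquad c_{k,i}=\frac{2^{-|k|-|i|-5}}{1+\max_{|j|\le|k|+|i|}M_j(k,i)},$$
where the sum is empty if $i>j$. Define
$$v_k=e_k+e_{|k|}+\sum_ic_{k,i}e_i,\qquad g_{k,W}=\frac{Wv_k}{\beta_W(|k|)}.$$
All coordinates of $v_k$ are strictly positive.

The map $Je_k=e_{|k|}$ is an idempotent of norm $\sqrt2$, so $(I+J)^{-1}=I-J/2$ has norm less than $2$. Since $\sum c_{k,i}<1/2$, the map $e_k\mapsto v_k$ extends to an automorphism of $H$. Hence
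$$\text{every closed convex cone $\mathcal F$ containing all $v_k$ satisfies }\mathcal F-\mathcal F=H.\tag{4}$$

For each $j$ we have
$$\sum_{k,W}g_{k,W}(j)=\sum_k\big(M_j(k,k)+M_j(k,|k|)\big)+\sum_{k,i}c_{k,i}M_j(k,i)<\infty.\tag{5}$$
Indeed, the last sum converges by the choice of $c_{k,i}$, and $M_j(k,|k|)=0$ for $|k|>j$. For $k<0$ and $n=j+|k|\ge1$, the weights give
$$M_j(k,k)\le2^n\,4^{\,n(|k|+n)-|k|^3},$$
which is summable in $k$.

**Step 2: the cone.** Let $\kappa:\{1,2,\dots\}\to\mathbb Z$ take every value infinitely often. We define finite families $G_t$ of vectors with strictly positive coordinates, starting from $G_0=\emptyset$.

Given $G_{t-1}$, let $f$ be the coordinatewise minimum of $v_{\kappa(t)}$ and all vectors $Kh,Sh$ with $h\in G_{t-1}$. Put $u_t=v_{\kappa(t)}\wedge N_tf$, where $N_t$ is so large that $\|u_t-v_{\kappa(t)}\|\le2^{-t}$. Put $\eta_t=2^{-t}/N_t$ and
$$G_t=\{u_t,\ v_{\kappa(t)}\}\cup\{Ah-\eta_tu_t: A\in\{K,S\},\ h\in G_{t-1}\}.$$
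These vectors have strictly positive coordinates, because $\eta_tu_t\preceq2^{-t}Ah$.

Call the members of the families $G_t$ *generators*. Let $\mathcal C$ be the closed convex cone they generate, and write $\le$ for its order. The cone $\mathcal C$ lies in the standard cone, so it is pointed and normal. It is generating by (4). It is invariant under $A\in\{K,S\}$, because
$$Ah=(Ah-\eta_tu_t)+\eta_tu_t\qquad(h\in G_{t-1}).\tag{6}$$

**Step 3: every non-zero $x\in\mathcal C$ dominates a positive multiple of a generator.** Each generator $h$ descends from a seed $s\in\{u_m,v_{\kappa(m)}\}\subset G_m$ along a word $W$. We index generators by these data. Put $k=\kappa(m)$, call $\tau=(k,W)$ the *type* of $h$, and set $\hat h=h/\beta_W(|k|)$.

Since $\prod_{t>m}(1-2^{-t})\ge1-2^{-m}$, we have $(1-2^{-m})Ws\preceq h\preceq Ws$. Therefore:

* (i) $\hat h\preceq g_\tau$;
* (ii) $\hat h(|k|+|W|)\ge1/4$;
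* (iii) the vectors $\hat h$ of a fixed type $\tau$ form a sequence converging to $g_\tau$.

Write $x=\lim_\nu x_\nu$, where $x_\nu=\sum_ha_h^\nu\hat h$ are finite sums with $a_h^\nu\ge0$. Let $b_\tau^\nu$ be the sum of the $a_h^\nu$ over all $h$ of type $\tau$. By (ii), $b_\tau^\nu\le4\|x_\nu\|$. Passing to a subsequence, we may assume that $a_h^\nu\to a_h$ and $b_\tau^\nu\to b_\tau$ for all $h$ and $\tau$.

If some $a_h>0$, then $x-a_h\hat h=\lim_\nu(x_\nu-a_h^\nu\hat h)\in\mathcal C$, as required.

Suppose all $a_h=0$. By (i), (5) and dominated convergence, $x(j)\le\sum_\tau b_\tau g_\tau(j)$ for all $j$. So $b_\tau>0$ for some $\tau=(k,W)$. By (iii), the part of $x_\nu$ of type $\tau$ converges to $b_\tau g_\tau$. Hence $x\ge b_\tau g_\tau$, a positive multiple of $Wv_k$. By (6) and induction on $|W|$, the vector $Wv_k$ dominates any generator that descends from a seed $v_k$ along $W$. This completes Step 3.

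**Step 4: invariant faces.** Let $\mathcal F\ne\{0\}$ be a closed $K$-invariant face of $\mathcal C$. By Step 3, it contains a member of some $G_{t-1}$. By (6), it then contains $u_t\in G_t$. Repeating the argument, it contains $u_m$ for all $m\ge t$. Being closed, it contains every $v_k$.

By (4), each $x\in\mathcal C$ has the form $y-y'$ with $y,y'\in\mathcal F$. Then $0\le x\le y$, so $x\in\mathcal F$. Thus $\mathcal F=\mathcal C$. ∎

## 7. Proof of Theorem D(2)

We start from a quasinilpotent weighted rotation, as in Schaefer [S2], and choose a norm that makes it strictly singular. Recall that the strictly singular operators form a closed operator ideal.

On $\mathbb T=\mathbb R/\mathbb Z$, let $Y_\theta$ be the Banach lattice with norm $|f|_\theta=\sup_{p\ge2}p^{-\theta}\|f\|_p$. The following lemma is a variant of Grothendieck's theorem on subspaces of $L^\infty$.

**Lemma 5.** *For $0<\theta<\theta'<1/2$, the inclusion $Y_\theta\to Y_{\theta'}$ is strictly singular.*

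*Proof.* Suppose the two norms are equivalent on an infinite-dimensional subspace. For $q\geq2$ we have
$$|f|_{\theta'}\le\max\big(\|f\|_q,\ q^{\theta-\theta'}|f|_\theta\big).$$
Taking $q$ large gives $|f|_\theta\le c\|f\|_q$ on the subspace. By Hölder's inequality, $\|f\|_q\le\|f\|_2^a\big((2q)^\theta|f|_\theta\big)^{1-a}$ for some $a\in(0,1]$. Hence $|f|_\theta\le C\|f\|_2$ on the subspace.

Choose $L^2$-orthonormal $f_1,\dots,f_N$ in the subspace, and independent standard Gaussian variables $\gamma_i$. For $p\ge2$,
$$N^{p/2}\,\mathbb E|\gamma_1|^p\le\mathbb E|\gamma_1|^p\int\Big(\sum f_i^2\Big)^{p/2}=\mathbb E\Big\|\sum\gamma_if_i\Big\|_p^p\le C^pp^{\theta p}\,\mathbb E\Big(\sum\gamma_i^2\Big)^{p/2}.$$
Divide by $N^{p/2}$ and let $N\to\infty$. This gives $\|\gamma_1\|_p\le Cp^\theta$ for all $p\geq2$. That is false, since $\|\gamma_1\|_p$ grows like $\sqrt p$. ∎

**The rotation.** Let $\alpha$ be irrational, $w(t)=\exp(-1/\operatorname{dist}(t,\mathbb Z))$, and $Vf(t)=w(t)f(t+\alpha)$. For each $\eta>0$, the ergodic averages of the continuous function $\log\max(w,\eta)$ converge uniformly to its integral. Since $\int\log w=-\infty$, it follows that
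$$\varepsilon_n:=\sup_{m\ge n}\|V^m1\|_\infty^{1/m}\downarrow0.$$
Put $c_0=1$ and $c_n=2^{-n}(\varepsilon_1\cdots\varepsilon_n)^{-1}$. Then
$$c_n/c_{n+1}\to0,\qquad c_n\|V^n1\|_\infty\le2^{-n}.\tag{7}$$

**The space.** Let $\theta_n=1/(n+3)$ for $n\ge0$. Let $Z_n$ be the space of functions $f=(f_j)_{j\ge1}$ on $\mathbb T\times\mathbb N$ with finite norm $\sum_jj^{-\theta_n}|f_j|_{\theta_n}$.

The inclusion $Z_{n+1}\to Z_n$ is a contraction. Since $j^{\theta_{n+1}-\theta_n}\to0$ as $j\to\infty$, it is the norm limit of its truncations to finitely many coordinates. So it is strictly singular by Lemma 5.

Let $V$ act on each coordinate, and put
$$\|f\|=\sum_{n\ge0}c_n\|V^nf\|_{Z_n}.$$
The functions of finite norm form a Banach lattice. By (7), it contains the bounded functions with finitely many non-zero coordinates. Let $X$ be their closure.

The isometry $f\mapsto(c_nV^nf)_n$ from $X$ into $(\bigoplus Z_n)_{\ell^1}$ intertwines $V$ with the weighted backward shift
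$$(z_n)_n\mapsto\Big(\frac{c_n}{c_{n+1}}z_{n+1}\Big)_n .$$
Its weights tend to zero, so this shift is quasinilpotent and is a norm limit of strictly singular operators. Hence $V$ is quasinilpotent and strictly singular on $X$.

**The operators.** The left and right shifts $L,R$ in the index $j$ commute with $V$ and have norm at most $2$ on every $Z_n$. So they are bounded on $X$. Put
$$K=V(I+L+R),\qquad S=L.$$
Then $K$ is positive, strictly singular and quasinilpotent, and $SK-KS=V(LR-RL)>0$.

**Irreducibility.** Let $J\ne\{0\}$ be a closed $K$-invariant ideal. It contains some $1_{A\times\{j\}}$ with $|A|>0$. For $n\ge|j-l|$, the function $K^n1_{A\times\{j\}}$ is strictly positive almost everywhere on $(A-n\alpha)\times\{l\}$. By ergodicity, a convergent sum of these functions with positive coefficients is a function $g\in J$ that is strictly positive almost everywhere.

For each $\theta>0$ we have $|1_B|_\theta\to0$ as $|B|\to0$. By (7) and dominated convergence, $\|1_{B\times\{l\}}\|\to0$ as well. So the indicators of $\{g_l>\eta\}\times\{l\}$, which lie in $J$, converge to $1_{\mathbb T\times\{l\}}$ as $\eta\downarrow0$. Hence $J$ contains every bounded function with finitely many non-zero coordinates, and $J=X$. ∎

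Flores, Tradacete and Troitsky [FTT] proved that positive strictly singular operators are AM-compact and have invariant subspaces, under additional conditions on the lattice. Theorem D(2) shows that on general Banach lattices such operators can lack invariant closed *ideals*, even when they are quasinilpotent.
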